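# Lipschitz actions on propinquity limits: a short proof by ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that approximate actions of a countable category by uniformly Lipschitz maps pass to limits for the dual Gromov–Hausdorff propinquity. We give a short proof from the definitions. The limit algebra embeds in the ultraproduct of the approximating algebras, and the limit action is obtained by restriction. The proof gives every conclusion of the original theorem. It also removes a factor $\sqrt2$ from the norm bound and a density hypothesis from the positivity statement, and it constructs the action without any countability assumption.

## 1. Introduction

### Previous work

The result in question is the main theorem of [L1] (Theorem 2.13, under Hypothesis 2.11). Later work on the covariant propinquity [L3] builds on it. The only proof I know of is the original one.

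That proof has ten steps, and it rests on six preparatory lemmas and on the calculus of target sets from [L2]. It constructs the limit maps one element at a time, using Blaschke's selection theorem, nested diagonal arguments and extension from dense subsets. It then verifies linearity, composition, the distance formula, positivity and multiplicativity, each by a separate argument.

The method used here has three sources.

- Taking ultralimits of Lipschitz maps is standard in metric geometry.
- Guido and Isola [GI, Theorem 2.20] identified limits for Rieffel's quantum Gromov–Hausdorff distance with "Lip-ultraproducts". They also determined when the limit inherits a product from the C\*-ultraproduct, generalizing Leibniz conditions of Kerr and Li. Proposition 3 below is a version of their idea for tunnels.
- Algebras of Lipschitz-bounded sequences in tunnels occur in Latrémolière's completeness proof [L2].

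The elementary facts in §3.1 are also known [R, L2]. We prove them here, so that no result about quantum metric spaces is assumed.

### What is new

The contribution is the proof. We construct one isometric \*-homomorphism $\iota$ for each object of the category, without reference to the arrows. The limit of a sequence of maps $\varphi_n$ is then given by the formula

$$\widehat\varphi=\iota^{-1}\circ\varphi_\omega\circ\iota ,$$

where $\varphi_\omega$ acts coordinatewise on the ultraproduct. Linearity, the norm bound, positivity, multiplicativity and compatibility with composition are read off from this formula. A subsequence is extracted only once, at the end, and only for sequences of real numbers.

The argument also strengthens the statement in [L1].

- The norm bound is $D(s)$ instead of $\sqrt2\,D(s)$. This also repairs a step of the original proof (§4.1).
- Positivity passes to the limit with no density hypothesis, and so does complete positivity.
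- The functor exists for every small category. Countability is needed only for the subsequence.
- The forward target sets converge uniformly on bounded parts of Lipschitz balls.

## 2. Definitions and statement

Throughout, $n$ runs over $\mathbb N=\{1,2,\dots\}$. Fix a function $F:[0,\infty)^4\to[0,\infty)$ that is nondecreasing in each variable. Finiteness of $F$ is explicit in [L3] and is used tacitly in [L1]. The theorem is false without it (§4.2).

**Spaces.** A *space* means an $F$-quasi-Leibniz quantum compact metric space. This is a unital C\*-algebra $A$ with a lower semicontinuous seminorm $L:A_{sa}\to[0,\infty]$ such that:

- $\operatorname{dom}L=\{a:L(a)<\infty\}$ is dense in $A_{sa}$, and $L$ vanishes exactly on $\mathbb R1$;
- $\operatorname{mk}(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\}$ metrizes the weak\* topology of the state space $S(A)$;
- for $a,b\in\operatorname{dom}L$, both $L(\operatorname{Re}(ab))$ and $L(\operatorname{Im}(ab))$ are at most $F(\|a\|,\|b\|,L(a),L(b))$.

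We write $L$ for the seminorm of every space, just as we write $\|\cdot\|$ for every norm. Elements to which $L$ is applied are self-adjoint. The diameter of the compact metric space $(S(A),\operatorname{mk})$ is denoted by $\operatorname{diam}A$.

**Tunnels.** A *tunnel* $(T,\pi,\rho)$ from $A$ to $A'$ consists of a space $T$ and surjective \*-homomorphisms $\pi:T\to A$ and $\rho:T\to A'$ such that

$$L(a)=\inf\{L(z):\pi z=a\},\qquad L(x)=\inf\{L(z):\rho z=x\}$$

for all $a\in A_{sa}$ and $x\in A'_{sa}$. Its *extent* is the least $\varepsilon$ such that every state of $T$ is within mk-distance $\varepsilon$ of each of the compact sets $S(A)\circ\pi$ and $S(A')\circ\rho$.

Given a tunnel and $l\in[0,\infty)$, write

$$a\sim_l x\quad\text{if}\quad a=\pi z\ \text{ and }\ x=\rho z\ \text{ for some } z\in T_{sa}\text{ with }L(z)\le l .$$

This implies $L(a)\le l$ and $L(x)\le l$. The *target set* of $a$ in [L1] is $\{x:a\sim_l x\}$.

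An *approximation* of $A$ is a sequence of spaces $A_n$, together with tunnels $(T_n,\pi_n,\rho_n)$ from $A$ to $A_n$ whose extents $\varepsilon_n$ tend to $0$. The dual propinquity is the infimum of the extents of the tunnels in a prescribed class. So every sequence converging to $A$ for the propinquity becomes an approximation once tunnels are chosen from that class.

**Maps.** A *$C$-map* $\varphi:A\to B$ is a unital linear map that sends $\operatorname{dom}L$ into $\operatorname{dom}L$ and satisfies

$$\|\varphi\|\le C,\qquad L(\varphi a)\le C\,L(a)\quad(a\in\operatorname{dom}L).$$

The *Monge–Kantorovich distance* between two such maps is

$$\delta(\varphi,\psi)=\sup\{\|\varphi a-\psi a\|:L(a)\le1\}.$$

Since $\operatorname{dom}L$ spans a dense subspace, $\delta(\varphi,\psi)=0$ implies $\varphi=\psi$. The Monge–Kantorovich length in [L1] is $\delta(\varphi,\mathrm{id})$.

**Theorem 1.** *Let $\mathcal S$ be a small category. For each object $v$, let $(A_n^v)$ be an approximation of a space $A^v$. For each arrow $s:v\to w$, let $D(s)<\infty$, and let $\varphi_n^s:A_n^v\to A_n^w$ be $D(s)$-maps. Assume that*

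$$\delta(\varphi_n^s\circ\varphi_n^t,\ \varphi_n^{s\circ t})\to0,\qquad \delta(\varphi_n^{1_v},\ \mathrm{id})\to0 \tag{H}$$

*for all composable arrows $s,t$ and all objects $v$. Then there is a functor $\Psi$ on $\mathcal S$, with $\Psi(v)=A^v$, such that for every arrow $s$:*

1. *$\Psi(s)$ is a $D(s)$-map.*
2. *If all the $\varphi_n^s$ are positive, completely positive, or \*-homomorphisms, then $\Psi(s)$ has the same property.*

*If $\mathcal S$ is countable, there is moreover a single strictly increasing $j:\mathbb N\to\mathbb N$ with the following properties.*

3. *For all arrows $s,t:v\to w$,*
$$\delta(\varphi_{j(m)}^s,\varphi_{j(m)}^t)\to\delta(\Psi(s),\Psi(t)).$$
*If $v=w$, then also $\delta(\varphi_{j(m)}^s,\mathrm{id})\to\delta(\Psi(s),\mathrm{id})$.*

4. *Let $s:v\to w$, let $a\in A^v_{sa}$, and let $l\ge L(a)$ and $D\ge D(s)$ be real numbers. The forward target sets*
$$\mathfrak f_{s,n}(a\,|\,l,D)=\{b\in A^w:\ a\sim_l x\text{ and }b\sim_{Dl}\varphi_n^s x\text{ for some }x\in A_n^v\}$$
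*are nonempty, and $\mathfrak f_{s,j(m)}(a\,|\,l,D)\to\{\Psi(s)a\}$ in Hausdorff distance. For fixed $s,l,D$ and $r<\infty$, the convergence is uniform on $\{a:L(a)\le l,\ \|a\|\le r\}$.*

This contains all of [L1, Theorem 2.13]. In particular, statement 3 gives the assertion there about limit points, and hence the $\liminf$ and $\limsup$ inequalities for distances and lengths.

## 3. Proof

We use the Arzelà–Ascoli theorem, a free ultrafilter, and basic C\*-algebra theory.

### 3.1. Elementary facts

Let $A$ be a space. Evaluation on states embeds $A_{sa}$ isometrically in $C(S(A))$. By the definition of mk,

$$|\mu(a)-\nu(a)|\le L(a)\operatorname{mk}(\mu,\nu)\qquad(a\in\operatorname{dom}L). \tag{1}$$

The Arzelà–Ascoli theorem and the lower semicontinuity of $L$ therefore show that

$$\{a\in A_{sa}:L(a)\le l,\ \|a\|\le r\}\ \text{ is compact for all }l,r<\infty. \tag{2}$$

**Lemma 2.** *Let $(T,\pi,\rho)$ be a tunnel of extent $\varepsilon$ from $A$ to $A'$.*

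*(a) If $z\in T_{sa}$ and $L(z)<\infty$, then both $\|\pi z\|$ and $\|\rho z\|$ lie between $\|z\|-\varepsilon L(z)$ and $\|z\|$.*

*(b) If $a\in A_{sa}$ and $L(a)\le l<\infty$, then $a\sim_l x$ for some $x$. If $x\in A'_{sa}$ and $L(x)\le l<\infty$, then $a\sim_l x$ for some $a$.*

*(c) If $x\in A'_{sa}$ and $L(x)\le1$, then $\|x-\lambda1\|\le\operatorname{diam}A+\varepsilon$ for some $\lambda\in\mathbb R$.*

*Proof.* By symmetry, it suffices to treat $\pi$ in (a) and (b).

(a) Choose $\mu\in S(T)$ with $|\mu(z)|=\|z\|$, and $\nu\in S(A)$ with $\operatorname{mk}(\mu,\nu\circ\pi)\le\varepsilon$. By (1),
$$\|z\|-\varepsilon L(z)\le|\nu(\pi z)|\le\|\pi z\|\le\|z\|.$$

(b) Choose $z_k\in\operatorname{dom}L$ with $\pi z_k=a$ and $L(z_k)\to L(a)$. This sequence is bounded by (a), so it has a cluster point $z$ by (2). Then $\pi z=a$ and $L(z)\le L(a)\le l$. Take $x=\rho z$.

(c) By (b), $x=\rho z$ with $L(z)\le1$. Put $\lambda=\nu(\pi z)$ for any $\nu\in S(A)$. Then $\|\pi z-\lambda1\|\le\operatorname{diam}A$ by (1). Now apply (a) to $z-\lambda1$. ∎

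### 3.2. The limit embeds in the ultraproduct

Fix a free ultrafilter $\omega$ on $\mathbb N$. Every sequence in a compact metric space has a limit along $\omega$. These limits commute with continuous operations, and they agree with ordinary limits when those exist.

The *ultraproduct* $A_\omega$ of C\*-algebras $A_n$ is the C\*-algebra of bounded sequences $(x_n)$, with $x_n\in A_n$, modulo the ideal of sequences with $\lim_\omega\|x_n\|=0$. The class $[x_n]$ of a sequence has norm $\lim_\omega\|x_n\|$.

**Proposition 3.** *Let $(A_n)$ be an approximation of $A$. There is a unital isometric \*-homomorphism $\iota:A\to A_\omega$ such that, for every $l\in[0,\infty)$:*

*(a) If $a_n\sim_l x_n$ for all $n$, and one of the two sequences is bounded, then both are bounded, $a=\lim_\omega a_n$ exists, $L(a)\le l$, and $\iota a=[x_n]$.*

*(b) $\iota(\{a:L(a)\le l\})=\{[x_n]:(x_n)\text{ is bounded and }L(x_n)\le l\text{ for all }n\}$.*

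*Proof.* Let $E$ be the real vector space of sequences $z=(z_n)$, with $z_n\in(T_n)_{sa}$, for which both $\|z_n\|$ and $L(z_n)$ are bounded. All the $T_n$ satisfy the quasi-Leibniz inequality with the same $F$. Hence $E$ contains $\operatorname{Re}(zz')$ and $\operatorname{Im}(zz')$ whenever $z,z'\in E$. So $\mathcal E=E+iE$ is a unital \*-algebra with self-adjoint part $E$.

Define unital \*-homomorphisms

$$p:\mathcal E\to A,\quad p(z)=\lim_\omega\pi_nz_n,\qquad\qquad q:\mathcal E\to A_\omega,\quad q(z)=[\rho_nz_n].$$

The limit defining $p$ exists by (2), applied to the real and imaginary parts.

For $z\in E$, Lemma 2(a) gives
$$\bigl|\,\|\pi_nz_n\|-\|\rho_nz_n\|\,\bigr|\le\varepsilon_nL(z_n)\to0,$$
so $\|p(z)\|=\|q(z)\|$. For an arbitrary $z\in\mathcal E$ we have $z^*z\in E$, and therefore

$$\|p(z)\|^2=\|p(z^*z)\|=\|q(z^*z)\|=\|q(z)\|^2 .$$

Thus $\iota(p(z))=q(z)$ is a well-defined unital isometric \*-homomorphism on $p(\mathcal E)$.

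In the situation of (a), write $a_n=\pi_nz_n$ and $x_n=\rho_nz_n$ with $L(z_n)\le l$. By Lemma 2(a), the sequence $z=(z_n)$ is bounded. So $z\in E$, both $(a_n)$ and $(x_n)$ are bounded, $a=p(z)$, and $[x_n]=q(z)$. Lower semicontinuity gives $L(a)\le l$. This proves (a).

Both inclusions in (b) follow from (a) and Lemma 2(b), where for "$\subseteq$" we take the constant sequence $a_n=a$. This also shows that $p(\mathcal E)$ contains $\operatorname{dom}L$. Hence $p(\mathcal E)$ is dense, and $\iota$ extends to $A$ by continuity. ∎

### 3.3. Limits of maps

Let $(A_n)$ and $(B_n)$ be approximations of $A$ and $B$, with embeddings $\iota_A$ and $\iota_B$. Let $\varphi_n:A_n\to B_n$ be $C$-maps. Then

$$\varphi_\omega[x_n]=[\varphi_nx_n]$$

defines a unital linear map $A_\omega\to B_\omega$ of norm at most $C$.

By Proposition 3(b), $\varphi_\omega$ sends $\iota_A(\{L\le l\})$ into $\iota_B(\{L\le Cl\})$ for every $l$. Since $\operatorname{dom}L$ spans a dense subspace and $\iota_B(B)$ is closed, it sends $\iota_A(A)$ into $\iota_B(B)$. Hence

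$$\widehat\varphi=\iota_B^{-1}\circ\varphi_\omega\circ\iota_A:A\to B \tag{3}$$

is a $C$-map. We call it the *limit* of $(\varphi_n)$.

**Proposition 4.** *The limit has the following properties.*

*(a) The limit of the identity maps is the identity. The limit of a sequence of composites is the composite of the limits.*

*(b) If all the $\varphi_n$ are positive, completely positive, or \*-homomorphisms, then $\widehat\varphi$ has the same property.*

*(c) If $\psi_n:A_n\to B_n$ are also $C$-maps, then $\delta(\widehat\varphi,\widehat\psi)=\lim_\omega\delta(\varphi_n,\psi_n)$.*

*(d) For each $k\in\mathbb N$, the numbers*
$$h_n(\varphi,k)=\sup\{\|b-\widehat\varphi a\|:\ \|a\|\le k,\ \ a\sim_kx\text{ and }b\sim_k\varphi_nx\text{ for some }x\in A_n\}$$
*satisfy $\lim_\omega h_n(\varphi,k)=0$.*

*Proof.* (a) This is immediate from (3).

(b) The coordinatewise map $\varphi_\omega$ inherits each property. For \*-homomorphisms this is clear. For the other two, note that a positive element $y^*y$ of $A_\omega$, or of $M_k(A_\omega)$, is represented by a bounded sequence of positive elements $y_n^*y_n$. The properties then pass to $\widehat\varphi$ because $\iota_A$ and $\iota_B$ are \*-isomorphisms onto C\*-subalgebras.

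(c) Whenever $\iota_Aa=[x_n]$, formula (3) gives

$$\|\widehat\varphi a-\widehat\psi a\|=\lim_\omega\|\varphi_nx_n-\psi_nx_n\| . \tag{4}$$

By Proposition 3(b), every $a$ with $L(a)\le1$ has such a representative with $L(x_n)\le1$. This proves "$\le$".

Conversely, $\varphi_n-\psi_n$ vanishes on scalars. So by Lemma 2(c), the supremum defining $\delta(\varphi_n,\psi_n)$ may be restricted to elements of norm at most $\operatorname{diam}A+\sup_m\varepsilon_m$. By (2), it is attained at some such element $x_n$. By Proposition 3(b), $[x_n]=\iota_Aa$ with $L(a)\le1$. Now (4) proves "$\ge$".

(d) The supremum is over a nonempty set (take $a=x=b=0$), and it is finite by Lemma 2(a). Choose $a_n,x_n,b_n$ attaining it to within $1/n$.

By Proposition 3(a), $(x_n)$ is bounded, and $a=\lim_\omega a_n$ exists and satisfies $\iota_Aa=[x_n]$. Then $(\varphi_nx_n)$ is bounded. By Proposition 3(a) for $B$, the limit $b=\lim_\omega b_n$ exists and satisfies
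$$\iota_Bb=[\varphi_nx_n]=\iota_B\widehat\varphi a.$$
Hence $\lim_\omega h_n(\varphi,k)=\lim_\omega\|b_n-\widehat\varphi a_n\|=\|b-\widehat\varphi a\|=0$. ∎

### 3.4. Proof of Theorem 1

Fix the embedding of Proposition 3 for each object, using the same $\omega$ throughout. Let $\Psi(s)$ be the limit of $(\varphi_n^s)$. Statement 1 holds by construction, and statement 2 is Proposition 4(b). By Proposition 4(a), Proposition 4(c) and (H),

$$\delta\bigl(\Psi(s)\circ\Psi(t),\Psi(s\circ t)\bigr)=\lim_\omega\delta(\varphi_n^s\circ\varphi_n^t,\varphi_n^{s\circ t})=0 .$$

In the same way, $\delta(\Psi(1_v),\mathrm{id})=0$. So $\Psi$ is a functor.

Now let $\mathcal S$ be countable. Consider the sequences, indexed by $n$,

$$\bigl|\delta(\varphi_n^s,\varphi_n^t)-\delta(\Psi(s),\Psi(t))\bigr|,\qquad \bigl|\delta(\varphi_n^s,\mathrm{id})-\delta(\Psi(s),\mathrm{id})\bigr|,\qquad h_n(\varphi^s,k),$$

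for all $k\in\mathbb N$ and all arrows for which they make sense. There are countably many of them, say $(u_n^1),(u_n^2),\dots$. By Proposition 4, each tends to $0$ along $\omega$. So for each $m$, the set

$$\{n:\ u_n^i<1/m\text{ for }i=1,\dots,m\}$$

belongs to $\omega$, and is therefore infinite. Choose $j(m)$ in this set, larger than the previous choices. Then $u^i_{j(m)}\to0$ for every $i$. This proves statement 3.

For statement 4, Lemma 2(b) gives $x$ with $a\sim_lx$. Since $L(\varphi_n^sx)\le Dl$, it also gives $b$ with $b\sim_{Dl}\varphi_n^sx$. So the forward target sets are nonempty. Finally, fix an integer $k\ge\max\{r,l,Dl\}$. For every $a$ with $L(a)\le l$ and $\|a\|\le r$, the Hausdorff distance between $\mathfrak f_{s,j(m)}(a\,|\,l,D)$ and $\{\Psi(s)a\}$ is at most $h_{j(m)}(\varphi^s,k)$, which tends to $0$. ∎

## 4. Two remarks on the original statement

Neither remark is used in the proof.

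### 4.1. The norm bound

Step 6 of the proof in [L1] obtains the factor $\sqrt2$ from the inequality $\|(x+iy)^*(x+iy)\|\le\|x^2+y^2\|$ for self-adjoint $x,y$. This inequality fails for the matrix unit $x+iy=e_{12}\in M_2(\mathbb C)$, where the two sides are $1$ and $1/2$.

Theorem 1 shows that the claimed bound nevertheless holds, even without the factor $\sqrt2$. The reason is that $\iota$ is isometric on the whole algebra.

### 4.2. The function $F$ must be finite

The definition in [L1] formally allows $F$ to take the value $\infty$ at finite arguments. Step 10 there, however, uses values of $F$ as finite Lipschitz bounds. The following example shows that the theorem fails for $F\equiv\infty$.

Give $M_2(\mathbb C)$ the seminorm $L(a)=\|a-\frac12\operatorname{tr}(a)1\|$. On $B=M_2(\mathbb C)\oplus M_2(\mathbb C)$, let $\theta(a,b)=(a,b^{\mathsf T})$, which is a positive unital map with $\theta^2=\mathrm{id}$. Put

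$$L_1(a,b)=\max\{L(a),\|a-b\|\},\qquad L_2=L_1\circ\theta .$$

For $F\equiv\infty$, the algebra $B\oplus B$, with its coordinate projections and the seminorm

$$(u,u')\mapsto\max\{L_2(u),\ L_1(u'),\ n\|\theta u-u'\|\},$$

is a tunnel from $(B,L_2)$ to $(B,L_1)$. The required lifts are the pairs $(u,\theta u)$. Each state $\mu$ of the second summand is within $1/n$ of the state $\mu\circ\theta$ of the first, and $\mu\mapsto\mu\circ\theta$ is a bijection. By convexity, the extent is at most $1/n$. So the constant sequence $(B,L_1)$ converges to $(B,L_2)$.

The diagonal embedding $(M_2(\mathbb C),L)\to(B,L_1)$ is a \*-homomorphism and a $1$-map. The theorem, for the category with two objects and one arrow between them, would therefore give a unital \*-homomorphism $(\alpha,\beta):M_2(\mathbb C)\to B$ with $L_2(\alpha a,\beta a)\le L(a)$ for all self-adjoint $a$.

Here $\alpha$ and $\beta$ are automorphisms of $M_2(\mathbb C)$. On the three-dimensional Euclidean space of traceless self-adjoint matrices, automorphisms are rotations and transposition is a reflection. Hence $a\mapsto\alpha^{-1}(\beta(a)^{\mathsf T})$ is orthogonal with determinant $-1$, so it has an eigenvector $a$ with eigenvalue $-1$. For this $a$,

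$$L_2(\alpha a,\beta a)\ge\|\alpha(a)-\beta(a)^{\mathsf T}\|=2\|a\|=2L(a)>L(a),$$

a contradiction.

## References

[GI] D. Guido and T. Isola, *The problem of completeness for Gromov–Hausdorff metrics on C\*-algebras*, J. Funct. Anal. 233 (2006), 173–205. arXiv:math/0502013.

[L1] F. Latrémolière, *Actions of categories by Lipschitz morphisms on limits for the Gromov–Hausdorff propinquity*, arXiv:1708.01973.

[L2] F. Latrémolière, *The dual Gromov–Hausdorff propinquity*, J. Math. Pures Appl. 103 (2015), 303–351.

[L3] F. Latrémolière, *Convergence of Cauchy sequences for the covariant Gromov–Hausdorff propinquity*, arXiv:1806.04721.

[R] M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998), 215–229.
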